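\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{critthm}{Theorem~\ref{criterion}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\vv}{\mathbf v}

\begin{document}

\title[Geometric realizations of rank $3$ quivers]{Geometric realizations of rank $3$ quivers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Felikson and Tumarkin that mutations of a rank $3$ quiver with real weights are realized by reflections in the mutation-acyclic case and by $\pi$-rotations in the mutation-cyclic case, including the description of the quivers having both realizations. The two models come from one Gram matrix, and a single minimization shows that a quiver is mutation-cyclic exactly when this matrix has only one positive eigenvalue.
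\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Quiver mutation, due to Fomin and Zelevinsky~\cite{FZ}, is given by a piecewise polynomial rule, and a mutation class is much easier to study once this rule is replaced by a geometric move. Felikson and Tumarkin~\cite{FT} found such a move for every quiver with three vertices and real weights. The quiver is encoded by three lines in $\Sph^2$, $\EE^2$ or $\HH^2$, or by three points in $\HH^2$. A mutation reflects some of the lines in another one, or rotates one of the points by $\pi$ about another one. These models have since been used, for example, to describe bounded mutation classes~\cite{CK}.

For integer weights, the mutation-cyclic quivers of rank $3$ were determined in~\cite{ABBS,BBH}. The answer of~\cite{BBH} is in terms of the {\em Markov constant} $C(Q)$, which equals $p^2+q^2+r^2-pqr$ for a cyclic quiver with weights $p,q,r$. The same constant appears in the main theorem of~\cite{FT} (Theorem~4.5 there), which we reprove in this note.

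\begin{mainthm}
The following hold for every rank $3$ quiver $Q$ with real weights $p,q,r$.
\begin{itemize}
\item[(1)] A mutation-acyclic $Q$ has $C(Q)\ge 0$ and can be realized by reflections.
\item[(2)] A mutation-cyclic $Q$ has $C(Q)\le 4$ and can be realized by $\pi$-rotations.
\item[(3)] Both realizations exist exactly when $Q$ is cyclic, $p,q,r\ge 2$ and $C(Q)=4$.
\end{itemize}
\end{mainthm}

Up to sign, a $\pi$-rotation of $\HH^2$ is a reflection in a quadratic space of signature $(1,2)$. So only one construction is needed. It is based on a symmetric matrix $M(Q)$, and the question is which signature this matrix has. The answer is as follows.

\begin{critthm}
For a rank $3$ quiver $Q$ with real weights $p,q,r$ the following are equivalent:
\begin{itemize}
\item[(a)] $Q$ is mutation-cyclic;
\item[(b)] $p,q,r\ge 2$ and $C(Q)\le 4$;
\item[(c)] $M(Q)$ has exactly one positive eigenvalue.
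\end{itemize}
\end{critthm}

The difficulty lies in (a)$\Rightarrow$(b), since with real weights a sequence of mutations decreasing the weights need not terminate. In~\cite{FT}, the bound $p,q,r\ge2$ is obtained from Chebyshev polynomials. To exclude $C(Q)>4$, the authors translate it into the failure of a triangle inequality, construct three lines in $\HH^2$ at prescribed distances, and examine these lines for a minimal quiver, whose existence is quoted from~\cite{BBH}. Akagi~\cite{A} later gave an algebraic proof of (a)$\Leftrightarrow$(b). It keeps the Chebyshev polynomials and, following~\cite{BBH}, sorts triples of weights by the number of mutations decreasing them. When all weights in the class are already known to exceed $2$, the bound $C(Q)\le 4$ also follows from Goldman's trace reduction estimate~\cite[Lemma~5.3.1]{G}.

Here both bounds come from one step (Lemma~\ref{key}). We minimize the sum of the weights over the part of the closure of the mutation class lying in the box $[0,p]\times[0,q]\times[0,r]$, and look at a single mutation of the minimizer. No sequence of mutations has to be followed, and it does not matter whether the class contains a minimal quiver. The rest is linear algebra, and no result on mutations is quoted without proof.

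Several ingredients are not ours. Minimizing the sum of the weights is the classical descent of Markov, and the closure of an orbit is considered in~\cite[Theorem~5.1]{BBH}. The matrix $M(Q)$ is a quasi-Cartan companion, and its mutation is due to Barot, Geiss and Zelevinsky~\cite{BGZ}. For integer matrices, Seven related $\det M(Q)$ to $C(Q)$ and proved a criterion equivalent to (a)$\Leftrightarrow$(c), see~\cite[Theorem~2.6]{S1} and~\cite[Section~2]{S2}. The same quadratic form is used in~\cite{G} to study real characters of the one-holed torus. What this note adds is the proof of Lemma~\ref{key} and the short route from it to Theorem~\ref{main}. We do not revisit the results of~\cite{FT} on discreteness, finite mutation type and acyclic representatives.

\medskip
In Section~\ref{s-gram} we define $M(Q)$ and show that its signature is a mutation invariant. Section~\ref{s-cyclic} contains the proof of Theorem~\ref{criterion}. In Section~\ref{s-geom} we recall the two kinds of realizations and deduce Theorem~\ref{main}.

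\section{Mutations via Gram matrices}
\label{s-gram}

In this section we model mutations of an arbitrary rank $3$ quiver by reflections in a quadratic space, with no restriction on the signature.

\subsection{Quiver mutations}
A rank $3$ {\em quiver} $Q$ is given by a real skew-symmetric $3\times3$ matrix $(b_{ij})$: there is an arrow $i\to j$ whenever $b_{ij}>0$. Its {\em weights} are
$$p=|b_{12}|,\qquad q=|b_{23}|,\qquad r=|b_{31}|,$$
and some of them may vanish. The quiver is {\em cyclic} if it has three arrows forming an oriented cycle, and {\em acyclic} otherwise. Put
$$C(x,y,z)=x^2+y^2+z^2-xyz.$$
The {\em Markov constant} $C(Q)$ is $C(p,q,r)$ for cyclic $Q$ and $C(p,q,-r)$ for acyclic $Q$.

The {\em mutation} $\mu_k$ reverses the arrows at the vertex $k$. If there is no path $i\to k\to j$, it does nothing else, and both $Q$ and $\mu_k(Q)$ are acyclic. If there is such a path, it also replaces $b_{ij}=-b_{ji}$ by $b'_{ij}=b_{ij}+b_{ik}b_{kj}$. In the latter case we write
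\begin{equation}
\label{rule}
x=b_{ik}>0,\qquad y=b_{kj}>0,\qquad z=b_{ji},\qquad z'=b'_{ij}=xy-z.
\end{equation}
Then $Q$ is cyclic if and only if $z>0$, and $\mu_k(Q)$ is cyclic if and only if $z'>0$.

Mutations are involutions, and the quivers reachable from $Q$ by mutations form its {\em mutation class}. If all of them are cyclic, $Q$ is {\em mutation-cyclic}; if not, it is {\em mutation-acyclic}.

\subsection{Construction}
By a {\em quadratic space} we mean a real vector space with a symmetric bilinear form $(\cdot,\cdot)$, possibly degenerate.

\begin{definition}
\label{adm}
A triple $\vv=(v_1,v_2,v_3)$ in a quadratic space is {\em admissible} for $Q$ if $(v_i,v_i)=2$, $|(v_i,v_j)|=|b_{ij}|$ for $i\ne j$, and
$$(v_1,v_2)(v_2,v_3)(v_3,v_1)>0\quad\Longleftrightarrow\quad Q\text{ is cyclic}.$$
\end{definition}

These are conditions (1)--(3) of~\cite[Section~2.3]{FT}, with the parity condition written as the sign of a product. They are unaffected by changing signs of the vectors. After such changes, every admissible triple has Gram matrix
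$$
M(Q)=\begin{pmatrix}2&p&\pm r\\ p&2&q\\ \pm r&q&2\end{pmatrix},
$$
with $+$ for cyclic $Q$ and $-$ for acyclic $Q$. Indeed, choose the signs of $v_1$ and $v_3$ so that $(v_1,v_2)=p$ and $(v_2,v_3)=q$. If $pq\ne0$, admissibility determines $(v_1,v_3)$. If $pq=0$, one of the two signs is still free to adjust it. Conversely, any triple with Gram matrix $M(Q)$ is admissible; an example is the standard basis of $\RR^3$ with the form $M(Q)$. Note that
\begin{equation}
\label{det}
\det M(Q)=2\,(4-C(Q)).
\end{equation}

A vector $v$ with $(v,v)=2$ defines the reflection $s_v(u)=u-(u,v)v$, which preserves the form. The {\em partial reflection} $\mu_k(\vv)$ is obtained by applying $s_{v_k}$ to $v_k$ and to every $v_i$ with $b_{ik}>0$, and keeping the other vectors.

\begin{lemma}[cf.~{\cite[Proposition~3.2]{BGZ}}]
\label{mut}
If $\vv$ is admissible for $Q$, then $\mu_k(\vv)$ is admissible for $\mu_k(Q)$.
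\end{lemma}

\begin{proof}
If no arrow enters $k$, only the sign of $v_k$ changes. If no arrow leaves $k$, then $\mu_k(\vv)=s_{v_k}(\vv)$, because $s_{v_k}$ fixes the vectors orthogonal to $v_k$. In both cases the two quivers are acyclic with the same weights, so the claim holds.

Otherwise there is a path $i\to k\to j$, and we use the notation~\eqref{rule}. Changing signs in $\vv$ only changes signs in $\mu_k(\vv)$, so we may assume $(v_i,v_k)=x$ and $(v_k,v_j)=y$. Then $(v_i,v_j)=z$ by admissibility. The new vectors $v_i'=v_i-xv_k$, $v_k'=-v_k$, $v_j'=v_j$ have square $2$ and satisfy
$$(v_i',v_k')=x,\qquad (v_k',v_j')=-y,\qquad (v_i',v_j')=-z'.$$
The product $xyz'$ of these numbers is positive exactly when $\mu_k(Q)$ is cyclic.
\end{proof}

Let $n_+(Q)$ and $n_-(Q)$ be the numbers of positive and negative eigenvalues of $M(Q)$, counted with multiplicity. The diagonal of $M(Q)$ is positive, so $n_+(Q)\ge1$.

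\begin{cor}
\label{inv}
The numbers $n_+(Q)$, $n_-(Q)$ and $C(Q)$ are mutation invariants.
\end{cor}

\begin{proof}
Apply Lemma~\ref{mut} to a basis with Gram matrix $M(Q)$. Partial reflections and sign changes are changes of basis of determinant $\pm1$, so $M(\mu_k(Q))$ has the same signature and determinant as $M(Q)$.
\end{proof}

\section{Mutation-cyclic quivers via compactness}
\label{s-cyclic}

We now find the signatures occurring for mutation-cyclic quivers. The following lemma is the main step of the paper.

\begin{lemma}
\label{key}
If $Q$ is mutation-cyclic, then $p,q,r\ge2$ and $C(Q)\le4$.
\end{lemma}

\begin{proof}
Consider the set of triples of weights of all quivers in the mutation class of $Q$. These quivers are cyclic, so by~\eqref{rule} the set is preserved by $(x,y,z)\mapsto(x,y,xy-z)$ and by the two analogous maps, and $C(x,y,z)=C(Q)$ on it. By continuity, its closure $\Omega\subset[0,\infty)^3$ has the same two properties.

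Choose a point $(x,y,z)$ with the least sum of coordinates in the non-empty compact set
$$K=\Omega\cap\bigl([0,p]\times[0,q]\times[0,r]\bigr).$$
By symmetry we may assume $x,y\le z$. Put $z'=xy-z$. Then $z'\ge z$, since otherwise $(x,y,z')$ would be a point of $K$ with a smaller sum.

If $z>0$, then $xz\ge xy\ge 2z$ gives $x\ge2$, and likewise $y\ge 2$. Thus $2\le x,y\le z\le z'$. As $(x,y,z)\in K$, we get $p,q,r\ge2$. As $|x-y|\le z-2\le z'-2$, we also get
$$4-C(Q)=4-C(x,y,z)=(z-2)(z'-2)-(x-y)^2\ge0.$$

If $z=0$, then $C(Q)=C(0,0,0)=0$. Hence $pqr=p^2+q^2+r^2\ge2pq$, so $r\ge2$, and likewise $p,q\ge2$.
\end{proof}

\begin{theorem}
\label{criterion}
For a rank $3$ quiver $Q$ with real weights $p,q,r$ the following are equivalent:
\begin{itemize}
\item[(a)] $Q$ is mutation-cyclic;
\item[(b)] $p,q,r\ge 2$ and $C(Q)\le 4$;
\item[(c)] $n_+(Q)=1$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Lemma~\ref{key}.

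(b)$\Leftrightarrow$(c). Let $v_1,v_2,v_3$ be a basis with Gram matrix $M(Q)$. Condition (c) says that $v_2^\perp$ is negative semidefinite. This plane has the basis $v_1-\frac p2v_2$, $v_3-\frac q2v_2$. The squares of these vectors are $(4-p^2)/2$ and $(4-q^2)/2$, and their Gram determinant is $\frac12\det M(Q)=4-C(Q)$. So (c) holds if and only if $p,q\ge2$ and $C(Q)\le4$. By symmetry, (c) also implies $r\ge2$.

(c)$\Rightarrow$(a). By Corollary~\ref{inv}, every quiver in the class satisfies (c), and hence (b). Such a quiver is cyclic, because an acyclic quiver with all weights at least $2$ has Markov constant at least $20$.
\end{proof}

\section{Geometry governed by the signature}
\label{s-geom}

It remains to express the existence of each realization in terms of $n_\pm(Q)$.

\subsection{The two realizations}
A vector of square $2$ in a three-dimensional quadratic space of signature $(3,0)$, $(2,0,1)$ or $(2,1)$ defines a line in $\Sph^2$, $\EE^2$ or $\HH^2$ respectively, and $s_v$ corresponds to the reflection in the line defined by $v$. (The degenerate space can be viewed as the space of affine functions on $\EE^2$, paired by the scalar product of their gradients.)

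For $\pi$-rotations it is convenient to reverse the sign of the form used in~\cite{FT}. Then $\HH^2$ is one of the two sheets of the hyperboloid $(v,v)=2$ in a space of signature $(1,2)$. Two vectors $u,v$ of the hyperboloid lie on the same sheet if and only if $(u,v)>0$, and then $(u,v)=2\cosh d(u,v)\ge2$. The $\pi$-rotation about $v\in\HH^2$ is
$$R_v(u)=(u,v)v-u=-s_v(u).$$
The {\em partial $\pi$-rotation} at $k$ applies $R_{v_k}$ to every $v_i$ with $b_{ik}>0$ and keeps the other vectors. Its result differs from $\mu_k(\vv)$ only by signs of the vectors.

\begin{definition}[\cite{FT}]
\label{real}
A {\em realization of $Q$ by reflections} is an admissible triple in a space of signature $(3,0)$, $(2,0,1)$ or $(2,1)$ which stays admissible along every sequence of mutations, acting on triples by partial reflections.

A {\em realization of $Q$ by $\pi$-rotations} is a triple of points of $\HH^2$ with $(v_i,v_j)=|b_{ij}|$ for $i\ne j$ which keeps this property along every sequence of mutations, acting on triples by partial $\pi$-rotations.
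\end{definition}

\begin{remark}
As in~\cite{FT}, the vectors may be linearly dependent: the points may be collinear, and the lines may have a common perpendicular. The list of signatures says that the lines lie in $\Sph^2$, $\EE^2$ or $\HH^2$. Without it, Lemma~\ref{mut} would give a realization by reflections for every quiver.
\end{remark}

\begin{lemma}
\label{sign}
A rank $3$ quiver $Q$ has a realization
\begin{itemize}
\item[(a)] by reflections if and only if $n_-(Q)\le1$;
\item[(b)] by $\pi$-rotations if and only if $n_+(Q)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Sylvester's law of inertia, a quadratic space contains a triple with Gram matrix $M(Q)$ if and only if its positive and negative indices are at least $n_+(Q)$ and $n_-(Q)$ respectively. Together with Lemma~\ref{mut}, this proves (a).

Let $n_+(Q)=1$. Then there is a triple with Gram matrix $M(Q)$ in the space of signature $(1,2)$. By Theorem~\ref{criterion} the quiver is cyclic, so all entries of $M(Q)$ are positive and the triple lies on one sheet $\HH^2$. Partial $\pi$-rotations keep it in $\HH^2$, so its inner products stay positive. They also keep it admissible by Lemma~\ref{mut}. Hence it is a realization by $\pi$-rotations.

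Conversely, let $\vv$ be a realization by $\pi$-rotations. All weights are then at least $2$, so $Q$ has three arrows and contains a path $i\to k\to j$. In the notation~\eqref{rule}, mutation at $k$ gives
$$|xy-z|=(R_{v_k}(v_i),v_j)=(xv_k-v_i,v_j)=xy-|z|.$$
Since $z\ne0$, this forces $z>0$. So $Q$ is cyclic and $\vv$ has Gram matrix $M(Q)$, whence $n_+(Q)=1$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{main}
The following hold for every rank $3$ quiver $Q$ with real weights $p,q,r$.
\begin{itemize}
\item[(1)] A mutation-acyclic $Q$ has $C(Q)\ge 0$ and can be realized by reflections.
\item[(2)] A mutation-cyclic $Q$ has $C(Q)\le 4$ and can be realized by $\pi$-rotations.
\item[(3)] Both realizations exist exactly when $Q$ is cyclic, $p,q,r\ge 2$ and $C(Q)=4$.
\end{itemize}
\end{theorem}

\begin{proof}
We combine Theorem~\ref{criterion} with Lemma~\ref{sign}.

(1) The invariant $C(Q)$ can be computed on an acyclic quiver, where all of its terms are non-negative. Also $n_+(Q)\ge2$, so $n_-(Q)\le1$.

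(2) Here $C(Q)\le4$ and $n_+(Q)=1$.

(3) Both realizations exist if and only if $n_+(Q)=1$ and $n_-(Q)\le1$, that is, if and only if $n_+(Q)=1$ and $\det M(Q)=0$. By Theorem~\ref{criterion} and~\eqref{det}, this is the stated condition.
\end{proof}

The signature also tells where the lines lie. Since Theorem~\ref{criterion}(b) decides from the weights whether a quiver is mutation-acyclic, the next statement, together with Theorem~\ref{main}, recovers~\cite[Corollary~4.8]{FT}.

\begin{cor}
A mutation-acyclic rank $3$ quiver $Q$ is realized by reflections in $\Sph^2$, $\EE^2$ or $\HH^2$ according as $C(Q)<4$, $C(Q)=4$ or $C(Q)>4$. The three vectors can be chosen linearly independent.
\end{cor}

\begin{proof}
Two eigenvalues of $M(Q)$ are positive, so by~\eqref{det} the third has the sign of $4-C(Q)$. Thus $\RR^3$ with the form $M(Q)$ has signature $(3,0)$, $(2,0,1)$ or $(2,1)$ respectively, and its standard basis is a realization by Lemma~\ref{mut}.
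\end{proof}

\end{document}
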